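\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\kk}{\mathbb{k}}
\newcommand{\GRT}{\mathrm{GRT}_1}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bh}{[[\hbar]]}
\newtheorem{Itheorem}{Theorem}
\renewcommand{\theItheorem}{\Alph{Itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Nontrivial Grothendieck--Teichm\"uller actions on the quantizations of an algebraic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the deformation quantization of an ordinary Poisson bracket on an algebraic variety can depend on the Drinfeld associator. The examples are singular hypersurfaces. On a normal crossing we compute the action of the Grothendieck--Teichm\"uller group on a family of brackets exactly, and find a power series of the same form as Ihara's universal Jacobi sum. We then show that commutators also act nontrivially, so that two even associators can give inequivalent quantizations, and that dependence on the associator occurs on a normal threefold. Finally, we prove that the group acts faithfully on the $\mathbb{Z}/2$-graded deformations of projective spaces.
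\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

M. Kontsevich's Formality Theorem \cite{K5} turns a Poisson bracket into an associative deformation of the ring of functions. The construction involves a choice. D. Tamarkin's proof starts from a Drinfeld associator, and V. Dolgushev \cite{Do} showed that the universal formality morphisms form, up to homotopy, a torsor under the Grothendieck--Teichm\"uller group $\GRT$. Kontsevich \cite{K3} proposed that the resulting action on deformation spaces is of motivic origin.

For a smooth variety, V. Dolgushev, C. Rogers and T. Willwacher \cite{DRW} proved that the Deligne--Drinfeld elements $\sigma_3,\sigma_5,\dots$ act on the cohomology of polyvector fields by contraction with the odd components of the Chern character. This leaves two questions. The first is whether the action ever moves an ordinary, non-graded Poisson bracket. They record that they know of no example, and that the action on the classical Duflo isomorphism is trivial. The second is whether any variety detects commutators in $\GRT$, since contractions commute with each other.

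S. Farr \cite{Fa} identified the Hochschild complex with Lurie's higher center, as a step towards understanding this action. Her framework includes singular schemes. In this paper we show that both questions have a positive answer once singular varieties are admitted. We use only the Lie structure of the center.

A Poisson bracket $\pi$ on an affine hypersurface is quantized by applying a formality morphism to the Koszul resolution. We recall this in Section \ref{sec:hyp}, and write $\mathcal{A}_\Phi(\pi)$ for the deformation obtained from the associator $\Phi$. Let $c_w(\Phi)$ be the coefficient of $\mathsf{A}^{w-1}\mathsf{B}$ in $\Phi(\mathsf{A},\mathsf{B})$.

\begin{Itheorem}[Theorem \ref{thm:beta}, Corollary \ref{cor:dep}]
Let $n\geq 3$ be odd. On $\{xy=0\}\subset\mathbb{A}^5$, let $\pi_n$ be the Poisson bracket whose nonzero values on coordinates are
\[
\{x,h_1\}=x,\qquad \{y,h_2\}=y,\qquad \{y,a\}=h_1^nh_2\,y .
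\]
Then $\mathcal{A}_\Phi(\pi_n)$ and $\mathcal{A}_{\Phi'}(\pi_n)$ are equivalent if and only if $c_w(\Phi)=c_w(\Phi')$ for all odd $w\leq n$.
\end{Itheorem}

For instance, the Knizhnik--Zamolodchikov associator $\Phi(\mathsf{A},\mathsf{B})$ and $\Phi(-\mathsf{A},-\mathsf{B})$ give inequivalent quantizations of $\pi_3$, because $\zeta(3)\neq 0$. The theorem follows from an exact formula. On a family of brackets containing $\pi_n$, an element $g$ acts by the differential operator
\[
\exp\sum_{w\text{ odd}}\chi_w(g)\,\hbar^w\bigl(p_1^w+p_2^w-(p_1+p_2)^w\bigr),\qquad p_j=\partial/\partial h_j,
\]
where the $\chi_w$ are the depth one characters of $\GRT$. Up to the normalization of these characters, this is the form of Y. Ihara's power series \cite{Ih,IKY}, which describes the Galois action on the metabelian quotient of $\pi_1(\mathbb{P}^1\setminus\{0,1,\infty\})$.

Theorem A does not distinguish even associators. Our next result does.

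\begin{Itheorem}[Theorem \ref{thm:comm}]
For every odd $w\geq 5$, the element $\exp[\sigma_3,\sigma_w]$ moves a Poisson bracket on $\{xy=0\}\subset\mathbb{A}^7$. In particular, there are two even associators which quantize this bracket inequivalently.
\end{Itheorem}

The phenomenon is not caused by reducibility.

\begin{Itheorem}[Theorem \ref{thm:normal}]
Let $X\subset\mathbb{A}^4$ be the product of a line with the cone over a smooth plane cubic. Every $\sigma_w$ moves a Poisson bracket on the normal threefold $X$.
\end{Itheorem}

If polyvector fields of all even degrees are allowed, then smooth projective varieties detect the whole group. Projective spaces suffice, although contraction with the Chern character is zero on them.

\begin{Itheorem}[Theorem \ref{thm:proj}]
For every $w$ there are an integer $N$ and an even polyvector field $\pi$ on $\mathbb{P}^N$ with $[\pi,\pi]=0$, such that any $g\in\GRT$ fixing the gauge class of $\hbar\pi$ is trivial in weights $\leq w$. Hence $\GRT$ acts faithfully on the $\mathbb{Z}/2$-graded deformations of projective spaces.
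\end{Itheorem}

We do not prove that the action on ordinary brackets is faithful; Conjecture \ref{conj} would imply this. We make no claim about ordinary brackets on smooth varieties.

\medskip
\paragraph*{\bf Related work.}
Kontsevich introduced the action of the graph complex on Poisson structures in \cite{K2}. In \cite{K4} he notes that different associators can give different quantization procedures, at least when the formality morphism is considered in all degrees. A. Kiselev \cite{Ki} lists the existence of a nontrivial example on affine space as an open problem, and reports that all computed examples are trivial.

The quantization of complete intersections through resolutions is not new. See C. Fr{\o}nsdal and Kontsevich \cite{FK} for curves, H.-Y. Liao, M. Sti\'enon and P. Xu \cite{LSX} for dg manifolds, and J. Pridham \cite{P} for derived stacks. The reduction to wheels in Lemma \ref{lem:wheel} is the counting argument of \cite{DRW}.

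The closest results to Theorem D are Willwacher's computation of the stable cohomology of polyvector fields \cite{W2}, and the theorem of A. Khoroshkin and S. Merkulov \cite{KM} that $\GRT$ acts faithfully on the wheeled properad of graded quadratic Poisson structures. These concern operations defined in all dimensions at once, whereas Theorem D exhibits one deformation of one variety. The invariant theory in Lemma \ref{lem:CE} goes back to \cite{K1}.

\medskip
\paragraph*{\bf Conventions.}
The field $\kk$ is algebraically closed of characteristic zero. Gradings are cohomological, and we write the wedge product by juxtaposition. Two deformations over $\kk\bh$ are \emph{equivalent} if they are isomorphic by a map that is the identity modulo $\hbar$. All associators have the same nonzero hexagon parameter, so they form a $\GRT$-torsor \cite{Dr}.

\section{Preliminaries}

\subsection{Graph cocycles}
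Let $K$ be a free graded commutative algebra on finitely many generators $z^a$. Its algebra of polyvector fields is $T=K[\theta_a]$, where $\theta_a=\partial/\partial z^a$ has degree $1-|z^a|$. The Schouten bracket has degree $-1$, extends the commutator of vector fields, and satisfies $[\theta_a,z^b]=\delta_a^b$.

A graph with $n$ vertices and ordered edges defines an operation $T^{\otimes n}\to T$. Each edge differentiates one endpoint by $z^a$ and the other by $\theta_a$, summed over $a$ and over both directions. The results are then multiplied. A single edge gives the Schouten bracket up to sign.

The graph complex $\GC$ consists of series of connected graphs without tadpoles in which all vertices are at least trivalent. Edges are odd, so multiple edges vanish. A graph with $n$ vertices and $e$ edges has degree $2n-2-e$ and \textbf{weight} $e-n+1$. In degree zero and weight $w$ there are $w+1$ vertices and $2w$ edges.

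For an even element $S\in T$, let $\gamma(S)$ be the result of placing $S$ at all vertices of $\gamma$, with the usual symmetry factors. Cocycles of degree zero act on $T$ by $L_\infty$-derivations \cite{K2,W1}. We use three consequences.
\begin{itemize}
\item The bracket of cocycles corresponds, up to sign, to the bracket of the vector fields $S\mapsto\gamma(S)$.
\item If $[S,S]=0$, then $[S,\gamma(S)]=0$.
\item On the locus $[S,S]=0$, the commutator of $\gamma$ with $S\mapsto[Y,S]$ is $S\mapsto[Y',S]$, where $Y'$ is a multiple of $\gamma(Y,S,\dots,S)$.
\end{itemize}

\begin{theorem}[\cite{W1}, Theorem 1.1, Proposition 9.1, Appendix F]\label{thm:W}
\leavevmode
\begin{enumerate}
\item There is a weight preserving isomorphism of Lie algebras $H^0(\GC)\cong\grt$.
\item Every class has a representative whose graphs remain connected when any one vertex is deleted.
\item For odd $w\geq 3$, the coefficient of the wheel with $w$ spokes is a nonzero multiple of the coefficient of $\ad_{\mathsf{A}}^{w-1}\mathsf{B}$.
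\end{enumerate}
\end{theorem}

We choose representatives as in (2). Wheels with an even number of spokes are zero in $\GC$. For odd $w\geq3$, we write $\sigma_w$ for any element of weight $w$ with nonzero wheel coefficient. Such elements exist by \cite{Dr}.

\subsection{Stable formality morphisms}
A \textbf{stable formality morphism} is an $L_\infty$-morphism from $T$ to the Hochschild cochains of $K$, given by graph formulas independent of $K$, whose linear term is the Hochschild--Kostant--Rosenberg map.

\begin{theorem}[\cite{Do}]\label{thm:Do}
The homotopy classes of stable formality morphisms form a torsor under $\GRT\cong\exp H^0(\GC)$, which acts by precomposition.
\end{theorem}

We fix an equivariant bijection $\Phi\mapsto\mathcal{U}_\Phi$ from associators to these classes. Our results hold for every such bijection. The coefficients $c_w(g\cdot\Phi)$ and $c_w(\Phi)$ differ, up to sign, by the coefficient of $\ad_{\mathsf{A}}^{w-1}\mathsf{B}$ in $\log g$.

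We also record an elementary fact about gauge transformations.

\begin{lemma}\label{lem:lead}
Consider a Lie algebra which is complete for an auxiliary grading. Let $S$ be homogeneous of degree $e$, and let $Y=Y_1+Y_2+\cdots$ have positive degree. If $e^{\ad Y}S=S+Z+\cdots$, with $Z$ of degree $e+j$ and the omitted terms of higher degree, then $Z=[Y_j,S]$.
\end{lemma}
\begin{proof}
Apply $\ad Y/(e^{\ad Y}-1)$ to $e^{\ad Y}S-S$. This operator is the identity plus terms which raise the degree, so $[Y,S]=Z+\cdots$.
\end{proof}

\section{Quantizing a hypersurface}\label{sec:hyp}

\subsection{The Koszul model}
Let $X=\{F=0\}\subset\mathbb{A}^d$ be a hypersurface. Put $K=\mathcal{O}(\mathbb{A}^d)[\xi]$ with $|\xi|=-1$, and let $u=\partial/\partial\xi\in T$, which has degree $2$. The vector field $Q=Fu$ makes $K$ a resolution of $\mathcal{O}(X)$.

The \textbf{internal degree} is $-1$ on $\xi$, is $1$ on $u$, and is zero on the other generators. Graph operations preserve it. The elements of $T^1$ and $T^2$ have the forms
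\[
v+b\,\xi u+\xi\rho\qquad\text{and}\qquad F'u+\pi+\xi u\,v+\xi\tau,
\]
where $b,F'$ are functions, $v$ is a vector field, $\rho,\pi$ are bivectors and $\tau$ is a trivector on $\mathbb{A}^d$.

\begin{definition}
A \textbf{Maurer--Cartan element} for $X$ is an element $S\in Q+\hbar T^2\bh$ with $[S,S]=0$. Two of them are \textbf{gauge equivalent} if they differ by $e^{\ad Y}$ with $Y\in\hbar T^1\bh$.
\end{definition}

Filter $T\bh$ by twice the order in $\hbar$ plus the internal degree. Then $S$ and $Y$ have positive filtration, so the flows of graph cocycles converge. Moreover $\gamma(Q)=0$, since the internal degree is at most $1$ on $T^2$. Thus $\GRT$ acts on gauge classes.

The \textbf{height} of a monomial is its order in $\hbar$ plus its internal degree. If $S$ has height $1$ and $\gamma$ has weight $w$, then $\gamma(S)$ has height $w+1$.

\begin{lemma}\label{lem:iso}
Let $S_0$ and $S_1$ be gauge equivalent, with $S_i\equiv F_iu+\pi_i$ modulo $\xi$. Then there is an automorphism of $\mathcal{O}(\mathbb{A}^d)\bh$, equal to the identity modulo $\hbar$, which carries $(F_0)$ to $(F_1)$ and carries $\pi_0$ to $\pi_1$ modulo $F_1$.
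\end{lemma}
\begin{proof}
Write $Y=v+b\xi u+\xi\rho$ and $e^{t\ad Y}S_0\equiv F_tu+\pi_t$ modulo $\xi$. Then
\begin{equation}\label{eq:ode}
\dot F_t=v(F_t)-bF_t,\qquad \dot\pi_t=[v,\pi_t]\pm F_t\rho .
\end{equation}
So $e^{v}$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:lift}
A Poisson bracket $\pi$ on $X$ determines a Maurer--Cartan element $S_\pi$ of height $1$, uniquely up to gauge equivalence.
\end{lemma}
\begin{proof}
Lift $\pi$ to a bivector on $\mathbb{A}^d$. Then $[\pi,F]$ and $[\pi,\pi]$ are divisible by $F$. So there are unique $v$ and $\tau$ such that
\[
S_\pi=Q+\hbar(\pi+\xi u\,v)+\hbar^2\xi\tau
\]
satisfies $[S_\pi,S_\pi]=\xi b$ for some $b$ free of $\xi$. The Jacobi identity gives $0=[S_\pi,\xi b]\equiv Fb$ modulo $\xi$, so $b=0$. By \eqref{eq:ode}, changing the lift by $F\rho$ amounts to the gauge transformation $Y=\pm\hbar\xi\rho$, which has height zero.
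\end{proof}

\subsection{The quantization map}

\begin{proposition}\label{prop:quant}
A stable formality morphism $\mathcal{U}$ induces a bijection from gauge classes of Maurer--Cartan elements for $X$ to equivalence classes of associative deformations of $\mathcal{O}(X)$ over $\kk\bh$. The bijection depends only on the homotopy class of $\mathcal{U}$. It sends $S_\pi$ to a quantization of $\pi$.
\end{proposition}
\begin{proof}
The algebra $K$ lies in degrees $-1$ and $0$. Hence a polyvector field or Hochschild cochain of total degree $t$ has internal degree between $-1$ and $t$. It follows that $\mathcal{U}$, and homotopies between such morphisms, can be twisted by $Q$ using only finite sums.

The cochain $\mathcal{U}_n(Q,\dots,Q)$ has total degree $2$ and internal degree $n$. It vanishes for $n\geq2$, because $K^2=0$. Twisting therefore gives an $L_\infty$-morphism from $(T,[Q,-])$ to the Hochschild complex of the dg algebra $(K,Q)$. Its linear term is the Hochschild--Kostant--Rosenberg map plus terms which raise the internal degree, so it is a quasi-isomorphism. By \cite[Section 4]{K5}, it identifies gauge classes with equivalence classes of $A_\infty$-deformations of $(K,Q)$. Homotopic morphisms give the same identification.

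By the minimal model theorem, such a deformation is isomorphic to the sum of its cohomology and a fixed contractible complex. The isomorphism can be chosen to have a fixed reduction modulo $\hbar$. The cohomology lies in degree zero and is an associative deformation of $\mathcal{O}(X)$. So passing to cohomology is a bijection on equivalence classes. Finally, to first order in $\hbar$, only the bivector $\pi$ contributes to the product on $K^0$.
\end{proof}

\begin{definition}
We write $\mathcal{A}_\Phi(\pi)$ for the deformation which $\mathcal{U}_\Phi$ attaches to $S_\pi$. We say that $g\in\GRT$ \textbf{moves} $\pi$ if $g\cdot S_\pi$ is not gauge equivalent to $S_\pi$.
\end{definition}

By Theorem \ref{thm:Do} and Proposition \ref{prop:quant}, $g$ moves $\pi$ if and only if $\mathcal{A}_{g\cdot\Phi}(\pi)$ and $\mathcal{A}_\Phi(\pi)$ are inequivalent.

\subsection{The contribution of wheels}
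Suppose that the coordinates of $\mathbb{A}^d$ include $x_1,\dots,x_r$ and $h_1,\dots,h_s$, and that $F$ depends only on the $x_i$. Write $\theta_i,\partial_j\in T$ for the variables conjugate to $x_i,h_j$. Write $p_j$ for the operator $\partial/\partial h_j$ on $T$. Suppose that the vector fields
\[
E_j=\sum_i\lambda_{ij}x_i\theta_i+\mu_j\,\xi u
\]
commute with $Q$. Put $\lambda_i(p)=\sum_j\lambda_{ij}p_j$ and $\mu(p)=\sum_j\mu_jp_j$.

\begin{lemma}\label{lem:wheel}
Let $S_0=Q+\hbar\sum_jE_j\partial_j$, and let $\gamma$ be a cocycle of degree zero and weight $w$. Then $\gamma(S_0)=0$. For even $S_1$, the part of $\gamma(S_0+S_1)$ which is linear in $S_1$ equals
\[
\chi_w(\gamma)\,\hbar^w\Bigl(\sum_i\lambda_i(p)^w-\mu(p)^w\Bigr)S_1 .
\]
Here $\chi_w(\gamma)$ is the wheel coefficient of $\gamma$ times a nonzero constant depending only on $w$.
\end{lemma}
\begin{proof}
Direct each edge away from the endpoint at which it differentiates $\theta_i$, $u$ or $h_j$. Every monomial of $S_0$ contains exactly one of these variables. So a vertex labeled $S_0$ emits at most one edge. As $2w>w+1$, we get $\gamma(S_0)=0$.

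Now label one vertex $v$ by $S_1$. The other $w$ vertices emit at most $w$ edges. So does $v$, because there are no multiple edges. Hence $v$ emits an edge to every other vertex, and each of these emits one edge, which does not end at $v$. Being at least trivalent, each also receives an edge not coming from $v$. Thus deleting $v$ leaves a union of directed cycles. By Theorem \ref{thm:W}(2) there is just one cycle, and the graph is a wheel with hub $v$.

A rim vertex labeled $Q$ emits an edge of type $(u,\xi)$. The next vertex must then be a multiple of $\xi u\,\partial_j$, and it emits an edge of the same type. Going around the rim, we eventually differentiate $Q$ by $\xi$ and get zero. So all rim vertices are monomials of $\hbar E_j\partial_j$, and all rim edges have the same type. Each spoke must differentiate $\partial_j$ on the rim and $h_j$ at the hub.

A rim of type $(\theta_i,x_i)$ therefore contributes a universal multiple of $\hbar^w\lambda_i(p)^wS_1$. The two directions of the rim are exchanged by a reflection. For odd $w$ this is an even permutation of the edges, so the two terms add and the multiple is nonzero. Finally, $u$ is an even variable of weight $-\mu_j$ under $E_j$. A rim of type $(u,\xi)$ thus contributes the same multiple of $\hbar^w(-\mu(p))^wS_1$.
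\end{proof}

For $g\in\GRT$ we put $\chi_w(g)=\chi_w(\log g)$. By Theorem \ref{thm:W}(3), this is a nonzero multiple of $c_w(g\cdot\Phi)-c_w(\Phi)$ for odd $w\geq3$.

\section{The action on a normal crossing}

\subsection{Pairs of vector fields}
Let $M$ be an affine space and let $X=\{xy=0\}\subset\mathbb{A}^2\times M$. Put
\[
Q=xy\,u,\qquad E_1=x\theta_x+\xi u,\qquad E_2=y\theta_y+\xi u,\qquad\Omega=\xi\theta_x\theta_y .
\]
The derivation $[Q,-]$ sends $\xi,\theta_x,\theta_y$ to $xy,-yu,-xu$. One checks that
\begin{equation}\label{eq:rel}
[Q,\Omega]=E_1E_2,\qquad [Q,E_i]=[E_i,E_j]=[E_i,\Omega]=[\Omega,\Omega]=0,\qquad E_i\Omega=0 .
\end{equation}
For vector fields $V_1,V_2$ on $M$, possibly depending on $\hbar$, define
\[
S(V_1,V_2)=Q+\hbar(E_1V_1+E_2V_2)-\hbar^2\,\Omega\,[V_1,V_2].
\]

\begin{proposition}\label{prop:pairs}
The element $S(V_1,V_2)$ is Maurer--Cartan. If the $V_i$ do not depend on $\hbar$, it equals $S_\pi$ for the Poisson bracket $\pi=x\theta_xV_1+y\theta_yV_2$ on $X$.

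If $S(V_1,V_2)$ and $S(V_1',V_2')$ are gauge equivalent, then there is a vector field $Z\equiv0$ modulo $\hbar$ on $M$ with $e^{\ad Z}V_i=V_i'$ for $i=1,2$.
\end{proposition}
\begin{proof}
For vector fields $V,W$ on $M$, and $a,b$ among $E_1,E_2,\Omega$, we have $[aV,bW]=ab[V,W]+[a,b]VW$. The Maurer--Cartan equation now follows from \eqref{eq:rel}. The element has the form described in Lemma \ref{lem:lift}.

For the last claim, Lemma \ref{lem:iso} gives an automorphism $\alpha$ of $\mathcal{O}(X)\bh$ which intertwines the two brackets. It preserves the minimal primes $(x)$ and $(y)$, since it is the identity modulo $\hbar$. So it induces an automorphism $e^Z$ of $\mathcal{O}(M)\bh$.

On the branch $y=0$ we have $\{x,f\}=xV_1(f)$, and all brackets are divisible by $x$. There $\alpha(x)=x\epsilon$ for a unit $\epsilon$. The identity $\{\alpha x,\alpha f\}'=\alpha\{x,f\}$ becomes
\[
x\epsilon\,V_1'(\alpha f)+x\{\epsilon,\alpha f\}'=x\epsilon\,\alpha(V_1f).
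\]
Dividing by $x$ and setting $x=0$ gives $V_1'e^Z=e^ZV_1$. The other branch gives the same for $V_2$.
\end{proof}

\subsection{Recovering Ihara's power series}
Let $M=\mathbb{A}^3$ with coordinates $h_1,h_2,a$. For $f_1,f_2\in\kk[h_1,h_2]\bh$ put
\[
V_j=\partial_j+f_j\,\partial_a,\qquad S_f=S(V_1,V_2).
\]
Then $[V_1,V_2]=c\,\partial_a$ with $c=p_1f_2-p_2f_1$.

\begin{theorem}\label{thm:beta}
For $g\in\GRT$ we have $g\cdot S_f=S_{f'}$, where $f'_j=\mathrm{B}_gf_j$ and
\[
\mathrm{B}_g=\exp\sum_{w\geq 3\text{ odd}}\chi_w(g)\,\hbar^w\bigl(p_1^w+p_2^w-(p_1+p_2)^w\bigr).
\]
\end{theorem}
\begin{proof}
Write $S_f=S_0+S_1$ with $S_0=Q+\hbar(E_1\partial_1+E_2\partial_2)$. Then $S_1$ is linear in $f$ and divisible by the odd variable $\partial_a$. No vertex depends on $a$, so $\partial_a$ is never differentiated. As $\partial_a^2=0$, the terms of $\gamma(S_f)$ containing $S_1$ more than once vanish.

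By Lemma \ref{lem:wheel}, a cocycle $\gamma$ of weight $w$ is therefore tangent to the family $S_f$. It acts on $(f_1,f_2)$ by the linear operator $\chi_w(\gamma)\hbar^w(p_1^w+p_2^w-(p_1+p_2)^w)$. Integrating gives the formula.
\end{proof}

The bracket $\pi_n$ of Theorem A corresponds to $f_1=0$ and $f_2=h_1^nh_2$.

\begin{corollary}\label{cor:dep}
Let $n\geq3$ be odd. Then $g$ moves $\pi_n$ if and only if $\chi_w(g)\neq0$ for some odd $w\leq n$.
\end{corollary}
\begin{proof}
Modulo $p_2^2$ we have $p_1^w+p_2^w-(p_1+p_2)^w\equiv-w\,p_1^{w-1}p_2$. Hence $f_1'=0$ and
\begin{equation}\label{eq:f2}
f_2'=h_1^nh_2-\sum_{w}w\,\chi_w(g)\,\hbar^w\,p_1^{w-1}h_1^n .
\end{equation}
If $\chi_w(g)=0$ for all odd $w\leq n$, then $f'=f$.

Conversely, suppose that $S_f$ and $S_{f'}$ are gauge equivalent. Proposition \ref{prop:pairs} gives an automorphism $\alpha$ of $\mathcal{O}(M)\bh$ with $V_j'\alpha=\alpha V_j$. Taking commutators gives $c'\partial_a\circ\alpha=\alpha\circ c\,\partial_a$, with $c'\neq0$. So $\alpha(h_j)$ does not depend on $a$. Since $V_i'(\alpha h_j)=\delta_{ij}$, we get $\alpha(h_j)=h_j+b_j$ with $b_j\in\kk\bh$.

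Put $\lambda=\partial_a\alpha(a)$. Then $\lambda c'=c(h+b)$, so $\lambda$ does not depend on $a$. Applying $\partial_a$ to $V_j'\alpha(a)=f_j(h+b)$ shows that it does not depend on $h$ either. Thus $\lambda\in\kk\bh$, and by \eqref{eq:f2}
\[
\lambda\Bigl(h_1^{n-1}h_2-\sum_ww\,\chi_w(g)\,\hbar^wp_1^{w-1}h_1^{n-1}\Bigr)=(h_1+b_1)^{n-1}(h_2+b_2).
\]
The coefficient of $h_2$ gives $\lambda=1$ and $b_1=0$. The remaining terms have degree at most $n-3$ in $h_1$ on the left, and equal $b_2h_1^{n-1}$ on the right. So both sides vanish, and $\chi_w(g)=0$ for $w\leq n$.
\end{proof}

\subsection{The action of commutators}
Wheels do not see commutators. Nevertheless, Theorem \ref{thm:beta} gives enough information about the quadratic terms of the flows to show that they do not commute.

Let $M=\mathbb{A}^5$ with coordinates $h,a_1,\dots,a_4$, and write $\partial=\partial/\partial h$. Let $\fn$ be the Lie algebra of strictly upper triangular $4\times4$ matrices over $\kk[h]$. We view its elements as vector fields on $M$ by $e_{ij}=a_i\,\partial/\partial a_j$. Consider the family
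\[
S=S(\partial+B_1,B_2),\qquad(B_1,B_2)\in\fn^2 .
\]
An element $Y\in\fn$ acts on this family by the \textbf{conjugation} $([Y,\partial+B_1],[Y,B_2])$. Since $S$ has height $1$, we may put $\hbar=1$ when computing with a cocycle of fixed weight.

\begin{lemma}\label{lem:quad}
Let $\gamma$ be a cocycle of degree zero and weight $w$.
\begin{enumerate}
\item The element $\gamma(S)$ is the derivative of $S$ along a polynomial vector field $\Xi_\gamma=(U_1,U_2)$ on $\fn^2$.
\item At $(0,B)$, both $U_1$ and $U_2$ vanish to second order in $B$. The quadratic part of $U_2$ is $\sum q_{ij}B^{(i)}B^{(j)}$, where $B^{(i)}$ is the $i$-th derivative. The polynomial $q(s,t)=\sum q_{ij}s^it^j$ is antisymmetric and homogeneous of degree $w-1$, and $q(0,t)=-w\chi_w(\gamma)t^{w-1}$.
\item The commutator of $\Xi_\gamma$ with a conjugation is the conjugation by an element of $\fn$ depending polynomially on $(B_1,B_2)$.
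\end{enumerate}
\end{lemma}
\begin{proof}
(1) The part of $\gamma(S)$ not involving $B_1,B_2$ vanishes by Lemma \ref{lem:wheel}. In the other terms, the edges of type $(\partial/\partial a_i,a_i)$ join the vertices containing $B_1,B_2$ into directed paths. A directed cycle would give the trace of a strictly upper triangular matrix. Each path contributes a factor in $\fn$, which is a product of derivatives of $B_1$ and $B_2$.

Moreover $\gamma(S)$ commutes with $E_1$ and $E_2$, because $S$ does. The monomials of degree at most $1$ in $x,y,\xi,\theta_x,\theta_y,u$ which commute with $E_1$ and $E_2$ are $1$, $x\theta_x$, $y\theta_y$, $\xi u$ and $\Omega$. Hence
\[
\gamma(S)=\rho+x\theta_xU_1+y\theta_yU_2+\xi u\,U_3+\Omega\,U_4
\]
with $U_i\in\fn$ and $\rho$ a bivector on $M$.

We now use $[S,\gamma(S)]=0$. The coefficient of $Q$ gives $U_3=U_1+U_2$. The coefficient of $xy\theta_x\theta_y$ gives $U_4=-[\partial+B_1,U_2]-[U_1,B_2]$. The coefficient of $x\theta_x$ gives $[\partial+B_1,\rho]=0$.

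So the part of $\rho$ of lowest degree in $B_1,B_2$ is independent of $h$ for all $B_1,B_2$. It is a differential polynomial in their entries, with constant coefficients and no constant term. Therefore it is zero, and $\rho=0$.

(2) Apply Lemma \ref{lem:wheel} to $S_0=Q+E_1\partial$. The operator there is $p^w-p^w=0$, so there are no terms linear in $B$.

In a quadratic term, the two copies of $B$ are joined by one edge of type $(\partial/\partial a_i,a_i)$. Its two directions add up to a Lie bracket, so $q$ is antisymmetric. By height, $U_2$ is homogeneous of degree $w+1$ in $\partial$ and $B$ together, so $q$ has degree $w-1$.

Finally take $B=e_{12}+f(h)e_{23}$. The variable $a_1$ is never differentiated, so we may set $a_1=1$. Then $B=\partial_{a_2}+f\,a_2\partial_{a_3}$ belongs to the family of Theorem \ref{thm:beta}. As in \eqref{eq:f2}, we get $U_2=-w\chi_w(\gamma)f^{(w-1)}e_{13}$. This is the claimed value of $q(0,t)$.

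(3) For $Y\in\fn$, the element $\gamma(Y,S,\dots,S)$ has degree $1$. By the argument in (1), each of its terms has a factor in $\fn$, and the remaining factor has degree zero and is a constant. So it lies in $\fn$.
\end{proof}

\begin{theorem}\label{thm:comm}
Let $w\geq5$ be odd. For suitable $m_1,m_2,m_3$, the element $g=\exp[\sigma_3,\sigma_w]$ moves the Poisson bracket
\[
\pi=x\theta_x\,\partial+y\theta_y\,B,\qquad B=h^{m_1}e_{12}+h^{m_2}e_{23}+h^{m_3}e_{34},
\]
on $\{xy=0\}\subset\mathbb{A}^7$. Hence there are even associators $\Phi,\Phi'$ such that $\mathcal{A}_\Phi(\pi)$ and $\mathcal{A}_{\Phi'}(\pi)$ are inequivalent.
\end{theorem}
\begin{proof}
Let $\mathcal{G}$ be the Lie algebra of conjugations by elements of $\fn$ which depend polynomially on $(B_1,B_2)$. By Lemma \ref{lem:quad}(3), each $\Xi_\gamma$ normalizes $\mathcal{G}$. So we may modify the $\Xi_\gamma$ by elements of $\mathcal{G}$ when computing brackets modulo $\mathcal{G}$.

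Add to $\Xi_\gamma$ the conjugation by $\int_0^hU_1\,dh$. The result is tangent to the subspace $B_1=0$. On this subspace it equals $\sum q_{ij}B^{(i)}B^{(j)}$ plus cubic terms. Products of four elements of $\fn$ vanish, so only the quadratic terms contribute to the bracket of two such fields.

Let $q_3$ and $q_w$ be the polynomials attached to $\sigma_3$ and $\sigma_w$. After rescaling these elements, $q_3(0,t)=t^2$ and $q_w(0,t)=t^{w-1}$. By antisymmetry $q_3=t^2-s^2$. Modulo $\mathcal{G}$ and up to sign, the bracket is the trilinear differential operator with symbol
\[
R(s,t,r)=q_w(s+t,r)q_3(s,t)+q_w(s,t+r)q_3(t,r)-q_3(s+t,r)q_w(s,t)-q_3(s,t+r)q_w(t,r).
\]
We claim that $R\neq0$. We have
\[
R(s,0,r)=(r^2-s^2)\bigl(q_w(s,r)-r^{w-1}+s^{w-1}\bigr).
\]
So $R=0$ would force $q_w=t^{w-1}-s^{w-1}$. But then $R(0,1,2)=3^w-2^{w+2}+5$, which is positive for $w\geq5$.

At the matrix $B$ in the statement, this operator takes the value
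\[
\kappa\,h^me_{14},\qquad m=m_1+m_2+m_3-w-1 .
\]
Here $\kappa$ is a polynomial in the $m_i$ whose top degree part is $R$. Choose $m_i>w+1$ with $\kappa\neq0$.

Suppose that $g$ does not move $\pi$. By Lemma \ref{lem:quad}(1), $g\cdot S_\pi=S(V_1',V_2')$, where
\[
(V_1',V_2')=(\partial,B)\pm\hbar^{w+3}[\Xi_{\sigma_3},\Xi_{\sigma_w}](0,B)+O(\hbar^{w+4}).
\]
Apply Proposition \ref{prop:pairs} and Lemma \ref{lem:lead}, and subtract an element of $\mathcal{G}$. We obtain a vector field $Z$ on $M$ with
\[
[Z,\partial]=0,\qquad[Z,B]=\kappa h^me_{14}.
\]
We may replace $Z$ by its component invariant under scaling the $a_i$. Then $Z$ is a constant multiple of $\partial$ plus a constant $4\times4$ matrix. So the $(1,4)$ entry of $[Z,B]$ is a linear combination of $h^{m_1}$ and $h^{m_3}$. This is impossible, since $m>m_1$ and $m>m_3$.

For the last statement, even associators exist by \cite{Dr}. As $\log g$ has even weight, $g$ carries even associators to even associators.
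\end{proof}

The node $\{xy=0\}$ is mirror to the thrice punctured sphere \cite{AAEKO}. Together with Theorem \ref{thm:beta}, this suggests the following statement, which we do not prove and do not use.

\begin{conjecture}\label{conj}
Up to gauge equivalence and normalization, $\GRT$ acts on the elements $S(V_1,V_2)$ through its standard action on the free Lie algebra generated by $\hbar V_1$ and $\hbar V_2$.
\end{conjecture}

\section{The action on a normal hypersurface}

Let $F\in\kk[x_1,x_2,x_3]$ define a smooth plane cubic, with partial derivatives $F_i$. Let $X=\{F=0\}\subset\mathbb{A}^4$, with fourth coordinate $h$. The singular locus of $X$ has codimension two, so $X$ is normal. Put $Q=Fu$ and
\[
E=\sum_ix_i\theta_i+3\xi u,\qquad\Theta=\theta_1\theta_2\theta_3,\qquad\pi_F=F_1\theta_2\theta_3+F_2\theta_3\theta_1+F_3\theta_1\theta_2 .
\]
We have $E\pi_F=3[Q,\xi\Theta]$ and $E\xi\Theta=0$. All other brackets among $Q,E,\pi_F,\xi\Theta$ vanish. It follows that for $f=h^n$ the element
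\[
S=S_-+S_+,\qquad S_-=Q+\hbar E\partial,\qquad S_+=\hbar f\pi_F-3\hbar^2f'\xi\Theta
\]
is Maurer--Cartan. It equals $S_\pi$ for the Poisson bracket on $X$ given by
\[
\{x_i,h\}=x_i,\qquad\{x_1,x_2\}=h^nF_3\quad\text{and cyclically.}
\]

\begin{theorem}\label{thm:normal}
Let $3\leq w\leq n$ with $w$ odd. If $\log g$ equals $\sigma_w$ plus terms of higher weight, then $g$ moves $\pi$.
\end{theorem}
\begin{proof}
Suppose that $e^{\ad Y}S=g\cdot S$. The right side is $S+\sigma_w(S)$ plus terms of higher height. The part of $Y$ of height zero has the form $\hbar\xi\rho$, and it must fix $S$. By \eqref{eq:ode} we get $\rho=0$. So Lemma \ref{lem:lead} applies. After putting $\hbar=1$ and renaming $Y$, we have
\[
\sigma_w(S)=[S,Y]\qquad\text{with }Y\in T^1.
\]
Since $S$ commutes with $E$, we may assume that $Y$ does.

Introduce a further grading in which $h$ and $\xi$ have degree $1$, while $\partial$ and $u$ have degree $-1$. It is preserved by graph operations. Then $S_-$ has degree $-1$ and $S_+$ has degree $n$, and all elements of $T^1$ have degree at least $-1$.

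Compare the components of degree $n-w$. On the left we get the term linear in $S_+$, which Lemma \ref{lem:wheel} computes. On the right $S_+$ does not contribute, because $Y$ has no component of degree $-w$. Hence, for some component $Y'$ of $Y$,
\begin{equation}\label{eq:cubic}
\chi_w(\sigma_w)\,(3-3^w)\,p^wS_+=[S_-,Y'].
\end{equation}

As $Y'$ commutes with $E$, it has the form $L+a(h)\partial+b(h)\xi u$. Here $L$ is a linear vector field in the $x_i$ with coefficients in $\kk[h]$. The terms of \eqref{eq:cubic} containing $u$ but not $\xi$ give $L(F)=bF$. The $F_i$ form a regular sequence of quadrics, so they have no linear syzygy. Thus $L$ is a $\kk[h]$-multiple of $\sum_ix_i\theta_i$.

Now take the terms of \eqref{eq:cubic} which are free of $\xi$, $u$ and $\partial$. On the right we get $(\sum_ix_i\theta_i)\,p(L)=0$. On the left we get a nonzero multiple of $f^{(w)}\pi_F$. This is a contradiction, since $w\leq n$.
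\end{proof}

\section{The action on the extended deformations of projective space}

\subsection{The action on a smooth variety}
We recall what we need from \cite[Sections 3 and 5]{DRW}. On a smooth variety, the sheaf of polyvector fields is resolved by a sheaf of dg Lie algebras $\mathcal{FR}$. Its sections are differential forms on the bundle of formal coordinate systems, with values in the algebra $\widehat{T}$ of formal polyvector fields. The differential is $d+[\omega,-]$ for a canonical $1$-form $\omega$. A polyvector field is sent to its Taylor expansion. A graph acts by $L_\infty$-derivations, with $\omega$ inserted at any number of vertices.

By a \textbf{$\mathbb{Z}/2$-graded deformation} we mean a Maurer--Cartan element of $\hbar\,\mathbb{R}\Gamma(\mathcal{FR})\bh$, with the grading reduced modulo $2$. The group $\GRT$ acts on their gauge classes. An even polyvector field $\pi$ with $[\pi,\pi]=0$ gives the deformation $\hbar\pi$.

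Fix one formal coordinate system at one point. Evaluating there, and discarding forms of positive degree, gives a morphism of dg Lie algebras
\begin{equation}\label{eq:ev}
\mathbb{R}\Gamma(\mathcal{FR})\longrightarrow\widehat{T}.
\end{equation}
It kills every term containing $\omega$, so it commutes with the action of graphs.

\subsection{Graph cocycles as Lie algebra cocycles}
Fix $w$ and put $d=2w$. Let $\mathfrak{h}_k$ be the span of the monomials of total degree $k+2$ in $x_1,\dots,x_d,\theta_1,\dots,\theta_d$. The Schouten bracket adds the indices $k$. So
\[
\mathfrak{l}=\bigoplus_{k\geq1}\mathfrak{h}_k\Big/\bigoplus_{k>3w}\mathfrak{h}_k
\]
is a finite dimensional Lie superalgebra, after a shift of parity.

Let $m_\alpha$ be its monomial basis, and let $e^\alpha$ be a variable of the same parity as $m_\alpha$. Put $\Sigma=\sum e^\alpha m_\alpha$, and let $\Sigma_k$ be its component in $\mathfrak{h}_k$. The Chevalley--Eilenberg complex of $\mathfrak{l}$ is $C=\kk[e^\alpha]$. Its differential $\delta$ is defined by $\delta\Sigma+\frac12[\Sigma,\Sigma]=0$ in $C\otimes\mathfrak{l}$. For a graph $\gamma$, put $c(\gamma)=\gamma(\Sigma)|_{x=\theta=0}\in C$.

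\begin{lemma}\label{lem:CE}
Let $\gamma$ be a cocycle of degree zero and weight $j\leq w$ with nonzero class. Then $c(\gamma)$ is not $\delta$-exact.
\end{lemma}
\begin{proof}
The cochain $c(\gamma)$ is $\mathrm{GL}_d$-invariant. If it had a primitive, it would have an invariant one, homogeneous in the $e^\alpha$ and in the index $k$.

By the fundamental theorems of invariant theory, invariant cochains with at most $d$ contractions of indices are identified with combinations of directed graphs with at most $d$ edges. All vertices are at least trivalent, and tadpoles and disconnected graphs are allowed. The differential splits a vertex and joins the two halves by the sum of both directed edges. Only graphs with $2j-1$ and $2j$ edges concern us.

Write each directed edge in terms of the sum and the difference of its two directions. Call these symmetric and antisymmetric edges. The differential creates a symmetric edge, so it preserves the number of antisymmetric edges. It preserves the number of components. It also preserves the number of tadpoles, since opening a tadpole produces two parallel symmetric edges, which vanish.

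Hence the connected graphs without tadpoles or antisymmetric edges span a direct summand. In the relevant degrees, $c$ identifies $\GC$ with this summand. Projecting a primitive of $c(\gamma)$ to it would show that $\gamma$ is exact.
\end{proof}

\subsection{Faithfulness}

\begin{theorem}\label{thm:proj}
For every $w$ there are an integer $N$ and an even polyvector field $\pi$ on $\mathbb{P}^N$ with $[\pi,\pi]=0$ and the following property. If $g\in\GRT$ fixes the gauge class of $\hbar\pi$, then $\log g$ has no component of weight $\leq w$.
\end{theorem}
\begin{proof}
We first construct $\pi$ on an affine space $\mathbb{A}^N\supset\mathbb{A}^d$.

For each $\alpha$, add one coordinate $t_\alpha$. Identify $e^\alpha$ with $t_\alpha$ if $e^\alpha$ is even, and with $\partial/\partial t_\alpha$ if it is odd. Let $e^*_\alpha$ be the other member of the pair. There is an even element $H$, quadratic in the $e^\alpha$ and linear in the $e^*_\alpha$, with $[H,-]=\delta$ on $C$ and $[H,H]=0$.

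Add $12w$ further coordinates $s_i$, and let $\Lambda$ be the exterior algebra on the $\partial/\partial s_i$. Let $\varepsilon\in\Lambda$ be a sum of $3w$ products of four generators, using each generator once. Then $\varepsilon^{3w}\neq0$ and $\varepsilon^{3w+1}=0$. Define
\[
\pi=\varepsilon H+\sum_{k=1}^{3w}\varepsilon^{1+k}\Sigma_k .
\]
Nothing here depends on the $s_i$. So $\frac12[\pi,\pi]$ is the sum over $k$ of $\varepsilon^{2+k}$ times the $\mathfrak{h}_k$-component of $\delta\Sigma+\frac12[\Sigma,\Sigma]$. This component vanishes for $k\leq3w$, and $\varepsilon^{2+k}$ vanishes for $k>3w$. Thus $[\pi,\pi]=0$.

In every monomial of $\pi$, the polynomial degree is at most the polyvector degree. Indeed, these are at most $3$ and at least $4$ in $\varepsilon H$, and at most $k+3$ and at least $4k+4$ in $\varepsilon^{1+k}\Sigma_k$. Such a monomial is a product of constant and linear vector fields. Hence $\pi$ extends to $\mathbb{P}^N$.

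Let $\gamma$ be a cocycle of degree zero and weight $j\leq w$ with nonzero class. We claim that $\gamma(\pi)\notin[\pi,\widehat{T}]$, where $\widehat{T}$ is taken at the origin.

A vertex labeled $\varepsilon H$ has at most one edge differentiating it by some $e^*_\alpha$. So at least two edges differentiate it by some $e^\alpha$. Each of these uses an $e^*_\alpha$ at another vertex labeled $\varepsilon H$. If there are $q$ such vertices, then $2q\leq q$. So $H$ does not contribute to $\gamma(\pi)$.

Let $r$ be the algebra map from $\widehat{T}$ to the completion of $C\otimes\Lambda$ which sets $x_i$, $\theta_i$, $e^*_\alpha$ and $s_i$ to zero. The graph $\gamma$ has $j+1$ vertices, and the sum of their valences minus two is $2j-2$. Hence
\[
r(\gamma(\pi))=\varepsilon^{3j-1}c(\gamma).
\]
On the other hand, $r([\pi,b])=\varepsilon\,\delta r(b)$ for all $b$. This can be checked on generators, using that $H$ is linear in the $e^*_\alpha$ and that $\Sigma$ vanishes to third order in $x$ and $\theta$. Suppose that $\gamma(\pi)=[\pi,b]$. Applying $r$, and then a linear form on $\Lambda$ which is nonzero on $\varepsilon^{3j-1}$, shows that $c(\gamma)$ is exact. This contradicts Lemma \ref{lem:CE} and proves the claim.

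Finally, suppose that the lowest component of $\log g$ has weight $j\leq w$, and represent it by $\gamma$. The map \eqref{eq:ev} sends $g\cdot\hbar\pi$ to $\hbar\pi+\hbar^{j+1}\gamma(\pi)+O(\hbar^{j+2})$. If this were gauge equivalent to $\hbar\pi$, then Lemma \ref{lem:lead} would give $\gamma(\pi)\in[\pi,\widehat{T}]$, contrary to the claim.
\end{proof}

\end{document}
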